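\documentclass[preprint,aps,prd,nofootinbib,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Upper bounds on the Landau pole in the minimal 3-3-1 model and in its matter extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at one loop the Landau pole of $g_X$ in the minimal 3-3-1 model is an explicit function of the heavy masses, independent of the scale at which the model is matched to the standard model. If all particles lie below the pole and the exotic quark Yukawa couplings obey the usual unitarity bound, the pole is below 41 TeV for any scalar potential. We then add an arbitrary number of fermions and scalars in arbitrary representations. A sharp inequality for $SU(3)$ multiplets bounds the first gauge pole in terms of the bilepton mass and the mass splittings alone, and neutral octets saturate the bound. For a 1.3 TeV bilepton and new matter between 1 and 4 TeV, the bound is $1.1\times10^6$ GeV and an explicit model reaches $1.0\times10^6$ GeV. If the splittings do not exceed ten times the bilepton mass, no such extension reaches the Planck scale unless the bilepton is heavier than $6\times10^{11}$ GeV.
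\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The minimal model with $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$ symmetry (m331)~\cite{PP,Fr} predicts a doublet of vector bileptons $(V^-,U^{--})$, whose mass $M_U$ is within reach of the LHC. Its electroweak couplings $g_{3L}$ and $g_X$ are related at tree level to the weak mixing angle of the standard model (SM) by
\begin{equation}
\tan^2\theta_X\equiv\frac{g_X^2}{g_{3L}^2}=\frac{s_W^2}{1-4s_W^2}.
\label{tree}
\end{equation}
In the SM $s_W^2$ reaches $1/4$ near 4 TeV, so $g_X$ is expected to have a Landau pole at a low energy $\mu_{LP}$~\cite{Ng,DMP,MO}.

There is no agreement on where the pole is. Dias, Martinez and Pleitez found a few TeV, or up to 44 TeV when the exotic quarks are left out of the running~\cite{DMP}. Franco and Pleitez imposed Eq.~(\ref{tree}) only at $M_Z$ and obtained $3.6\leq\mu_{LP}\leq333.4$ TeV, depending on the scale $\mu_{331}$ at which all the fields are switched on~\cite{FP}. Barela found 8.5 TeV for $M_U=945$ GeV, and argued that the range grows without limit with the breaking scale~\cite{Barela}. More recent papers again use about 4 TeV~\cite{MPR,CFH}. Both Refs.~\cite{FP} and \cite{Barela} leave open the inclusion of a separate threshold for each particle.

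Another line of work moves the pole by adding matter. Dias showed that lepton octets whose isotriplets are light keep $g_X$ perturbative up to about 200 TeV~\cite{Dias}. Doff and Pires reached about 70 TeV with scalar leptoquarks~\cite{DP}, and Morisi, Perdon\`a and Ricciardi studied extra scalars and a fourth family~\cite{MPR}. These works treat particular representations. To our knowledge, no limit valid for all representations has been given.

Here we address both questions at one loop. For the m331 we obtain the pole with all thresholds included and bound it over the whole parameter space. For general additional matter we find the highest pole compatible with given mass splittings, and construct models that come close to it.

The paper is organized as follows. Sec.~\ref{sec:origin} gives the couplings in terms of the spectrum. In Sec.~\ref{sec:minimal} we bound the pole of the m331, and in Sec.~\ref{sec:z2} we add a condition on the heavy neutral vector boson. Sec.~\ref{sec:matter} treats additional matter, and Sec.~\ref{sec:con} contains the conclusions. The beta coefficients are listed in Appendix~\ref{sec:app}.

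\section{The origin of the pole and the heavy thresholds}
\label{sec:origin}

The hypercharge is $Y=X-\sqrt3\,T_8$, and $v_\chi$ is the vacuum expectation value (VEV) that breaks the symmetry to that of the SM. We use the $\overline{\rm MS}$ scheme and neglect electroweak symmetry breaking in the heavy masses. The heavy particles then form SM multiplets of masses $m_i$, listed in Table~\ref{tab:b}.

We use the one-loop matching formula of Weinberg and Hall~\cite{WH}. For an unbroken generator $t$, the quantity $2\pi/\alpha$ of the effective theory equals its tree-level value plus $\sum_i b_t^i\ln(\mu/m_i)-\frac16{\rm Tr}_V\,t^2$. Here $b_t^i$ is the contribution of multiplet $i$ to the beta coefficient, and the trace runs over the real heavy vector fields. For the bileptons ${\rm Tr}_VT_3^2=1$ and ${\rm Tr}_VY^2=9$. With $x\equiv2\pi/\alpha_X$ and $z\equiv2\pi/\alpha_{3L}$, the formula gives
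\begin{equation}
\frac{2\pi}{\alpha_{2L}}=z+\sum_ib_2^i\ln\frac{\mu}{m_i}-\frac16,\qquad
\frac{2\pi}{\alpha_Y}=x+3z+\sum_ib_Y^i\ln\frac{\mu}{m_i}-\frac32 .
\label{match}
\end{equation}
The left-hand sides run with the SM coefficients $b_2=-19/6$ and $b_Y=41/6$. Solving for $x$ and $z$, and defining $\delta_i=b_Y^i-3b_2^i$, we find
\begin{eqnarray}
x(\mu)&=&1+\frac{49}{3}\ln\frac{\mu_0}{\mu}-\sum_i\delta_i\ln\frac{\mu}{m_i},
\label{x}\\
z(\mu)&=&186.11+\frac{19}{6}\ln\frac{\mu}{M_Z}-\sum_ib_2^i\ln\frac{\mu}{m_i}.
\label{z}
\end{eqnarray}
We have used $M_Z=91.188$ GeV, $\alpha^{-1}(M_Z)=127.95$ and $s_W^2(M_Z)=0.23129$. The constant in Eq.~(\ref{z}) is $2\pi s_W^2/\alpha+1/6$, and
\begin{equation}
\mu_0=M_Z\exp\left[\frac{6\pi}{49}\,\frac{1-4s_W^2}{\alpha}\right]=3.63\ {\rm TeV}
\end{equation}
is the scale at which $s_W^2=1/4$ in the SM.

From Table~\ref{tab:b}, $\sum_i\delta_i=17/3$ and $\sum_ib_2^i=-5/2$. Hence $dx/d\ln\mu=-22$ and $dz/d\ln\mu=17/3$, which are the renormalization group equations of the full m331. Matching at any scale $\mu_m$ and running from there therefore gives the same functions (\ref{x}) and (\ref{z}).

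We agree with Ref.~\cite{FP} that $g_{3L}$ and $g_{2L}$ run differently, and that the pole occurs when $\sin^2\theta_X=z/(x+z)$ equals one. However, the dependence on $\mu_m$ and $\mu_{331}$ found there disappears once the logarithms in Eq.~(\ref{match}) are kept. The coefficient $b_X=122/9$ used there should also be replaced by 22.

\section{The pole in the minimal model}
\label{sec:minimal}

Setting $x(\mu_{LP})=0$ in Eq.~(\ref{x}), we obtain
\begin{equation}
\mu_{LP}^{22}=e\;\mu_0^{49/3}\,\frac{m_Q^{76/3}\;m_S^{3}}{M_U^{21}\;m_D^{5/3}},
\label{pole}
\end{equation}
where $e=2.718\ldots$ and
\begin{equation}
m_Q=\left(m_J^{25}m_{j_1}^{16}m_{j_2}^{16}\right)^{1/57},\quad
m_S=\left(m_{\phi^+}m_{\phi_1^{++}}^4m_{\phi_2^{++}}^4\right)^{1/9},\quad
m_D=\left(m_{H_1}m_{H_2}m_\Delta^3\right)^{1/5}.
\end{equation}
These are averages over the exotic quarks, the charged scalar singlets and the scalar non-singlets. Similar effective masses are used in grand unification~\cite{LP}.

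The pole is controlled mainly by the ratio $r\equiv m_Q/M_U$. Take $M_U=1.3$ TeV, the lower limit derived from LHC data in Ref.~\cite{Cal}. If all other heavy particles have this same mass, then $\mu_{LP}=2.9$ TeV, below the interval of Ref.~\cite{FP}. If the exotic quarks and scalars are at 4 TeV, then $\mu_{LP}=11.4$ TeV. For nearly the same spectrum Ref.~\cite{MPR} finds 3.9 TeV, because there the bileptons enter the running at $v_\chi$ instead of at $M_U\simeq v_\chi/3$.

We now bound Eq.~(\ref{pole}) under two assumptions: no particle is heavier than $\mu_{LP}$, and no exotic scalar multiplet is lighter than $M_Z$. Nothing else about the scalar potential is needed. Inserting $m_S\leq\mu_{LP}$ and $m_D\geq M_Z$ gives
\begin{equation}
\mu_{LP}\leq\mu_1^{44/57}M_U^{13/57}\,r^{4/3},\qquad
\mu_1\equiv\left(e\,\mu_0^{49/3}M_Z^{-5/3}\right)^{3/44}=5.90\ {\rm TeV}.
\label{b1}
\end{equation}
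Since $M_U=m_Q/r\leq\mu_{LP}/r$, it follows that
\begin{equation}
\mu_{LP}\leq\mu_1\,r^{63/44},\qquad M_U\leq\mu_1\,r^{19/44}.
\label{b2}
\end{equation}

The ratio $r$ is limited because the exotic quarks are chiral under the 3-3-1 group. Their masses are $y_kv_\chi/\sqrt2$, with $k=J,j_1,j_2$, while $M_U=g\,v_\chi/2$. We apply the usual tree-level unitarity criterion for Yukawa couplings, in which gauge exchange is omitted~\cite{CFHi}. The three color-singlet quark--antiquark states with the quantum numbers of $\chi$ scatter through $s$-channel $\chi$ exchange. At high energy their $J=0$ amplitudes form the rank-one matrix $-3y_ky_l/16\pi$, up to phases of the states. Requiring its eigenvalue to be at most $1/2$ in modulus gives
\begin{equation}
\sum_ky_k^2\leq\frac{8\pi}{3}.
\label{unit}
\end{equation}
With $\omega_k=(25,16,16)/57$, the weighted inequality of the arithmetic and geometric means reads $\prod_k(y_k^2/\omega_k)^{\omega_k}\leq\sum_ky_k^2$. Therefore
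\begin{equation}
r^2=\frac{2}{g^2}\prod_ky_k^{2\omega_k}\leq\frac{16\pi}{3g^2}\prod_k\omega_k^{\omega_k}=\frac{5.72}{g^2}.
\end{equation}
The scale of $g$ in a tree-level mass matters only at higher order, and we take $g=g_{2L}(M_U)$. This exceeds 0.62 for $M_U<42$ TeV, and by Eq.~(\ref{b2}) a heavier bilepton would need $r>90$. Thus $r\leq3.86$, and Eqs.~(\ref{b1}) and (\ref{b2}) become
\begin{equation}
\mu_{LP}\leq25.4\ {\rm TeV}\left(\frac{M_U}{1.3\ {\rm TeV}}\right)^{13/57},\qquad
\mu_{LP}<41\ {\rm TeV}.
\label{main1}
\end{equation}
If Eq.~(\ref{unit}) is replaced by the weaker condition $y_k^2\leq4\pi$, then $r\leq8.1$ and $\mu_{LP}<120$ TeV. A pole at 333.4 TeV would need $r>16$.

Raising the breaking scale does not remove the limit. At fixed mass ratios Eq.~(\ref{pole}) gives $\mu_{LP}\propto v_\chi^{17/66}$, so the masses eventually overtake the pole. On this point we disagree with Ref.~\cite{Barela}. For its benchmark $M_U=945$ GeV and $m_Q=1061$ GeV, Eq.~(\ref{b1}) with our inputs gives $\mu_{LP}<4.6$ TeV.

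To estimate higher orders, we add the two-loop term of order $g_X^5$ given in the Appendix, so that $dx/d\ln\mu=-22-58/x$. Integrating from the threshold to $x=0$ multiplies $\mu_{LP}$ by $(1+11x/29)^{-29/242}$, with $x$ taken at the threshold. This factor is 0.76 for the 11.4 TeV example, where $x=23$. The other two-loop terms have both signs, and we expect an overall uncertainty of a few tens of percent.

\section{The mass of $Z_2$}
\label{sec:z2}

The heavy neutral boson $Z_2$ is an SM singlet and does not appear in Eq.~(\ref{pole}). The requirement that it lie below the pole~\cite{Ng,DMP} nevertheless gives a lower limit on $\mu_{LP}$. Its tree-level mass is
\begin{equation}
M_{Z_2}^2=\left(g_X^2+\frac{g_{3L}^2}{3}\right)v_\chi^2=4M_U^2\left(\frac zx+\frac13\right).
\label{mz2}
\end{equation}
Suppose that this equation, with the couplings evaluated at $\mu=M_{Z_2}$, has a solution with $u\equiv\ln(\mu_{LP}/M_{Z_2})>0$. Then $x=22u$. Also $z>186$, by Eq.~(\ref{z}), because $M_{Z_2}>M_U$ and the scalars are heavier than $M_Z$. Using $e^{2u}/u\geq2e$, we find
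\begin{equation}
\frac{\mu_{LP}^2}{M_U^2}>\frac{2z}{11}\,\frac{e^{2u}}{u}\geq\frac{4e\,z}{11}>(13.5)^2 .
\label{low}
\end{equation}
Combining this with Eq.~(\ref{b1}) gives $r^{4/3}>13.5\,(M_U/\mu_1)^{44/57}$. For $r\leq3.86$ and $M_U\geq1.3$ TeV we obtain the necessary conditions
\begin{equation}
17\ {\rm TeV}<\mu_{LP}<29\ {\rm TeV},\qquad M_U<2.1\ {\rm TeV},\qquad m_Q>3.8\ {\rm TeV}.
\label{window}
\end{equation}
These are less robust than Eq.~(\ref{main1}). The $Z_2$ is strongly coupled, and evaluating the couplings at $M_{Z_2}/c$ would replace 13.5 by about $13.5/c$.

\section{The pole with additional matter}
\label{sec:matter}

Let us add any number of fermion and scalar multiplets, with any color, $SU(3)_L$ representation and $X$ charge. We require only that the theory reduce to the SM at low energy. New scalars may have VEVs that preserve the SM group, and $M_U$ denotes the resulting bilepton mass.

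Equations~(\ref{x}) and (\ref{z}) remain valid, with the new states included in the sums. If states with the same SM quantum numbers mix, only the mass eigenvalues enter. They may be assigned to the multiplets in any way that respects those quantum numbers. States with neither isospin nor hypercharge do not contribute and are ignored below.

Let $\Lambda$ be a scale up to which neither $g_X$ nor $g_{3L}$ has diverged, so that $x(\Lambda)\geq0$ and $z(\Lambda)\geq0$. We describe the spectrum by two masses $m<M$ such that:
\begin{itemize}
\item[(i)] the exotic quarks and scalars of Table~\ref{tab:b} have masses between $m$ and $M$;
\item[(ii)] the added states have masses between $m$ and $\Lambda/2$, and the masses within each added multiplet differ by at most $M-m$.
\end{itemize}
Large gauge-invariant masses are thus allowed. Splittings come only from couplings to the VEVs that also give mass to the bileptons, so $M$ is naturally a few times $M_U$. We define
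\begin{equation}
L=\ln\frac\Lambda M,\qquad \ell=\ln\frac Mm,\qquad \sigma=\frac{6\ell}{3L+2\ell},
\end{equation}
and consider $\Lambda\geq4M$, since otherwise $\Lambda$ is already bounded.

Give each state of an added multiplet the number $w=\ln(\Lambda/m_i)$. The multiplet changes the couplings at $\Lambda$ by
\begin{equation}
\Delta x=-\kappa\,{\rm Tr}\,w\,(Y^2-3T_3^2),\qquad \Delta z=-\kappa\,{\rm Tr}\,w\,T_3^2,
\label{delta}
\end{equation}
where $\kappa>0$ depends on the spin. A degenerate multiplet has $\Delta x=-\kappa w\,{\rm Tr}X^2\leq0$. A split multiplet can raise $x$, as noticed in Ref.~\cite{Dias}, but it then lowers $z$. We show next that $\Delta x+\sigma\Delta z\leq0$ for every multiplet.

\subsection{An inequality for $SU(3)_L$ multiplets}

For any representation, any real $X$, and any numbers $w$ with $0<p\leq w\leq q$ attached to the states of a weight basis,
\begin{equation}
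{\rm Tr}\,w\,Y^2\;\geq\;\frac{9p}{p+2q}\;{\rm Tr}\,w\,T_3^2 .
\label{ineq}
\end{equation}

To prove this, write a weight as $(n_1,n_2,n_3)$ with $n_1+n_2+n_3=0$, so that $T_3=(n_1-n_2)/2$ and $Y=X+3n_3/2$. States of zero weight have $T_3=0$ and satisfy the inequality by themselves. The cyclic permutations of the $n_k$ belong to the Weyl group and preserve multiplicities. The remaining states can therefore be grouped in triples related by these permutations.

The $k$th state of a triple has hypercharge $Y_k=X+3n_k/2$ and isospin component $T_3=(Y_{k+1}-Y_{k+2})/3$, with indices taken modulo 3. It is thus enough to show that
\begin{equation}
F(w_1,w_2,w_3)\equiv(p+2q)\sum_kw_kY_k^2-p\sum_kw_k(Y_{k+1}-Y_{k+2})^2\geq0 .
\end{equation}
Since $F$ is linear in the $w_k$, we need only check the corners of the cube $p\leq w_k\leq q$. By cyclic symmetry there are three types. With $s=Y_2+Y_3$ and $d=Y_2-Y_3$,
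\begin{eqnarray}
F(w,w,w)&=&w\Big[p\,(Y_1+s)^2+2(q-p)\sum_kY_k^2\Big],\nonumber\\
F(q,p,p)&=&p^2(Y_1+s)^2+(q-p)\left[(3p+2q)Y_1^2+p\,s^2\right],\\
F(p,q,q)&=&(p\,Y_1+q\,s)^2+(q^2-p^2)\,d^2 .\nonumber
\end{eqnarray}
All three are non-negative, which proves Eq.~(\ref{ineq}).

The constant cannot be improved. An octet with $X=0$ contains an isotriplet with $Y=0$, two doublets with $Y=\pm3/2$ and a neutral singlet. With $w=q$ on the isotriplet and $w=p$ on the doublets, ${\rm Tr}\,wY^2=9p$ and ${\rm Tr}\,wT_3^2=p+2q$.

\subsection{The bound}

Let $p$ and $q$ be the smallest and largest $w$ in an added multiplet, and let $M'$ be its largest mass. We claim that $q/p\leq1+\ell/L$. If $M'\leq M$, this follows from $p\geq L$ and $q\leq L+\ell$. If $M'>M$, condition (ii) and the convexity of $-\ln(1-t)$ give
\begin{equation}
q-p\leq-\ln\left(1-\frac{M-m}{M'}\right)\leq\frac{M}{M'}\,\ell .
\end{equation}
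It remains to check that $M'p=M'\ln(\Lambda/M')\geq ML$. The left-hand side is concave in $M'$. The inequality holds at $M'=M$, and it holds at $M'=\Lambda/2$ because $e^L\ln2\geq2L$ for $L\geq\ln4$. It therefore holds in between, and the claim follows.

Consequently $9p/(p+2q)\geq3-\sigma$, and Eqs.~(\ref{delta}) and (\ref{ineq}) give $\Delta x+\sigma\Delta z\leq0$. No added multiplet can increase $x+\sigma z$.

The fields of the m331 alone contribute to this combination
\begin{equation}
c_X-22L+\sigma\left(c_L+\frac{17}{3}L\right)-\sum_i{}'\,(\delta_i+\sigma b_2^i)\ln\frac{M}{m_i},
\label{base}
\end{equation}
where the sum omits the bileptons and
\begin{equation}
c_X=1+\frac{49}{3}\ln\frac{\mu_0}{M}+21\ln\frac{M}{M_U},\qquad
c_L=186.11+\frac{19}{6}\ln\frac{M}{M_Z}+\frac72\ln\frac{M}{M_U}.
\end{equation}
By condition (i), each logarithm in Eq.~(\ref{base}) lies between 0 and $\ell$. The coefficient $\delta_i+\sigma b_2^i$ can be negative only for $H_{1,2}$, where it is $(\sigma-2)/6$, and for $\Delta$, where it is $(2\sigma-3)/3$. Since $x+\sigma z\geq0$ at $\Lambda$, we conclude that for any matter content
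\begin{equation}
22L\leq c_X+\sigma\left(c_L+\frac{17}{3}L\right)+\frac\ell3\left[(2-\sigma)_++(3-2\sigma)_+\right],
\label{main2}
\end{equation}
where $(a)_+=\max(a,0)$.

For $L\geq2\ell/3$ we have $\sigma\leq3/2$. Defining $C_X=c_X+5\ell/3$, $C_L=c_L-\ell$ and $B=3C_X-10\ell$, Eq.~(\ref{main2}) then becomes $66L^2-BL-2\ell(C_X+3C_L)\leq0$. Hence $L\leq\max(L_*,\,2\ell/3,\,\ln4)$, with
\begin{equation}
L_*=\frac{B+\sqrt{B^2+528\,\ell\,(C_X+3C_L)}}{132}.
\label{Lstar}
\end{equation}
In all our examples $L_*$ is the largest of the three, and the first gauge pole lies at or below $\Lambda_*=Me^{L_*}$. Some values are given in Table~\ref{tab:res}. Even for the generous choice $m=M_Z$ and $M=10M_U$, a 1.3 TeV bilepton implies $\Lambda<4.2\times10^8$ GeV.

We can also ask how heavy the bilepton must be for the theory to reach $\Lambda=1.22\times10^{19}$ GeV. Take again $m=M_Z$ and $M=10M_U$, which covers every spectrum with larger $m$ or smaller $M$. Then $L=39.435-\ell$. The last term of Eq.~(\ref{main2}) is at most $5\ell/3$, so
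\begin{equation}
758\leq\frac{22}{3}\,\ell+6\ell\;\frac{417.7-2.5\,\ell}{118.3-\ell}.
\end{equation}
The right-hand side increases with $\ell$ and is below 755 at $\ell=25$. Therefore $\ell>25$, which means
\begin{equation}
M_U>6\times10^{11}\ {\rm GeV}.
\label{planck}
\end{equation}

\subsection{Models that approach the bound}

Dias split fermion octets by means of an octet VEV~\cite{Dias}. With scalar octets no new VEV is needed. Add $N$ real scalars $\Sigma=\Sigma^aT^a\sim(1,8,0)$, odd under a parity, each with the mass terms
\begin{equation}
V\supset m^2\,{\rm Tr}\,\Sigma^2+\lambda\,\chi^\dagger\Sigma^2\chi .
\end{equation}
The isotriplet keeps the mass $m$, while the doublets get $M^2=m^2+\lambda v_\chi^2/4$. By Eq.~(\ref{delta}) with $\kappa=1/6$, each octet gives $\Delta x=\ell$ and $\Delta z=-(3L+2\ell)/6$.

If $H_{1,2}$ and $\Delta$ have mass $m$ and the other exotic quarks and scalars have mass $M$, then
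\begin{equation}
x=C_X+N\ell-22L,\qquad z=C_L+\frac{17}{3}L-\frac N6(3L+2\ell).
\label{oct}
\end{equation}
Both vanish at $L=L_*$ when $N=N_*\equiv(22L_*-C_X)/\ell$. Thus Eq.~(\ref{Lstar}) is the best possible bound under conditions (i) and (ii), apart from $N$ being an integer.

For a concrete model, take $N$ to be the integer part of $N_*$ and put all the exotic quarks and scalars of the m331 at $M$. This replaces $C_X,C_L$ by $c_X,c_L$ in Eq.~(\ref{oct}), and the pole of $g_X$ is at
\begin{equation}
\mu_{LP}=M\exp\frac{c_X+N\ell}{22}>\Lambda_*\left(\frac mM\right)^{4/33}.
\end{equation}
Table~\ref{tab:res} gives these poles, and shows that $g_{3L}$ is still finite there. As in Refs.~\cite{Dias,DP,MPR}, only the gauge couplings are followed. Poles in the quartic or Yukawa couplings could end these models earlier, but cannot weaken the upper bound. We have not studied their phenomenology.

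\begin{table}[ht]
\caption{The bound $\Lambda_*$ for any matter content, and the pole $\mu_{LP}$ reached with $N$ real scalar octets. The masses $M_U$, $m$ and $M$ are in TeV.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$M_U$&$m$&$M$&$c_X$&$c_L$&$\Lambda_*$ (GeV)&$N$&$\mu_{LP}$ (GeV)&$z(\mu_{LP})$\\ \hline
1.3&1&4&23.01&202.02&$1.1\times10^6$&71&$1.0\times10^6$&4.5\\
1.3&$M_Z$&4&23.01&202.02&$2.8\times10^7$&43&$1.8\times10^7$&14\\
10&1&30&$-10.43$&208.31&$5.8\times10^7$&50&$4.2\times10^7$&11
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}
\label{sec:con}

Our first result is Eq.~(\ref{pole}), which fixes the one-loop Landau pole of the m331 in terms of its spectrum. With the unitarity bound on the exotic quarks, the pole lies below 41 TeV, and below 26 TeV for a 1.3 TeV bilepton. This replaces the interval 3.6--333.4 TeV of Ref.~\cite{FP}. If the running mass of $Z_2$ must also lie below the pole, the allowed interval is 17--29 TeV.

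Our second result is Eq.~(\ref{main2}), which applies to all additional fermions and scalars satisfying conditions (i) and (ii). It shows that octets with light isotriplets are optimal. With no new charged particle below 1 TeV they can move the gauge pole to $10^6$ GeV, beyond the values in Refs.~\cite{Dias,DP}. It also shows that no choice of representations takes a model with TeV bileptons and TeV splittings anywhere near the Planck scale. All these are one-loop statements about where perturbation theory fails, and they say nothing about the dynamics beyond that point.

A weakly coupled completion with light bileptons must therefore go beyond adding such matter, for instance by enlarging the gauge group. The simplest proposal, $U(1)_X\to SU(3)_X$~\cite{FP}, does not work. Suppose that $X$ is a generator of a semisimple group commuting with $SU(3)_C\otimes SU(3)_L$. The left-handed fermions in $(3,3^*)$ and $(3^*,3)$ fill complete representations of that group, so their $X$ charges add up to zero. Those that become heavy without breaking the 3-3-1 symmetry come in pairs of opposite $X$ and drop out of the sum. The m331 leaves the two antitriplets $Q_a$, whose charges add up to $-2/3$, a contradiction. A semisimple embedding must therefore put part of $X$ in the same simple factor as color or $SU(3)_L$.

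\appendix
\section{Particle content and beta coefficients}
\label{sec:app}

The fermions of the m331 are three lepton triplets $(1,3,0)$, the quarks $Q_{1,2}\sim(3,3^*,-1/3)$ and $Q_3\sim(3,3,2/3)$, and the right-handed singlets. The latter are three $u_R$, three $d_R$, two $j_R$ and one $J_R$, with $X=2/3$, $-1/3$, $-4/3$ and $5/3$. The scalars, and their decomposition under $SU(2)_L\otimes U(1)_Y$, are
\begin{eqnarray}
&&\eta\sim(1,3,0)\to2_{-1/2}+1_1,\qquad\ \ \rho\sim(1,3,1)\to2_{1/2}+1_2,\nonumber\\
&&\chi\sim(1,3,-1)\to2_{-3/2}+1_0,\qquad S\sim(1,6,0)\to3_{-1}+2_{1/2}+1_2 .
\end{eqnarray}
One doublet with $|Y|=1/2$ is the SM Higgs field, and the doublet in $\chi$ is absorbed by the bileptons.

We define $d(2\pi/\alpha)/d\ln\mu=-b$. A multiplet contributes $\kappa\,{\rm Tr}\,t^2$ to $b$, with $\kappa=2/3$, $1/3$ and $1/6$ for Weyl fermions, complex scalars and real scalars. For real massive vectors together with their Goldstone bosons, $\kappa=-11/3+1/6=-7/2$. This gives Table~\ref{tab:b}.

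\begin{table}[ht]
\caption{Heavy multiplets of the m331 with isospin or hypercharge. The entries are per multiplet.}
\label{tab:b}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Multiplet&SM representation&$b_Y^i$&$b_2^i$&$\delta_i$\\ \hline
Bileptons $(V,U)$&$(1,2,-3/2)$&$-63/2$&$-7/2$&$-21$\\
Quark $J$&$(3,1,5/3)$&$100/9$&0&$100/9$\\
Quarks $j_1,j_2$&$(3,1,-4/3)$&$64/9$&0&$64/9$\\
Scalars $H_1,H_2$&$(1,2,1/2)$&$1/6$&$1/6$&$-1/3$\\
Scalar $\Delta$&$(1,3,-1)$&1&$2/3$&$-1$\\
Scalar $\phi^+$&$(1,1,1)$&$1/3$&0&$1/3$\\
Scalars $\phi_1^{++},\phi_2^{++}$&$(1,1,2)$&$4/3$&0&$4/3$
\end{tabular}
\end{ruledtabular}
\end{table}

As a check, the coefficients can be computed directly in the unbroken theory. The Weyl fermions have $\sum X^2=30$ and ${\rm Tr}\,T_3^2=6$. The complex scalars have $\sum X^2=6$ and ${\rm Tr}\,T_3^2=4$. Hence $b_X=20+2=22$ and $b_{3L}=-11+4+4/3=-17/3$, in agreement with Sec.~\ref{sec:origin} and with Ref.~\cite{DMP}.

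At two loops the purely abelian term adds $(\alpha_X/4\pi)\left(2\sum_FX^4+4\sum_SX^4\right)$ to $b_X$~\cite{Jones}. The two sums are 46 and 6, so this term equals $116\,\alpha_X/4\pi=58/x$.

\end{document}
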